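\documentclass[aps,pra,10pt,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\F}{F_{\max}}
\newcommand{\fd}{F_{\mathrm{dip}}}
\newcommand{\Xb}{\bar X}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{Exact spin fluctuations and the logarithmic Fisher-information dip in a ferromagnetic spinor condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the position, value, and optimal generator of the dip in the rotation quantum Fisher information $\F$ at the excited-state quantum phase transition of a ferromagnetic spin-1 condensate. An exact sum rule gives $\F$ in every eigenstate, at any atom number $N$ and magnetization, from its energy and one mean population. At zero magnetization and quadratic Zeeman shift $0<q<2$, we prove that the dip lies at a level adjacent to $E=-q(N+1)$ for large $N$. There $\F/N^2=A/[\ln(8e^\gamma Nq^{1/2}(2-q)^{3/2})+O(\ln^{-2}N)]$, with $A=4(2-q)\max\{q,(2-q)/3\}$ and Euler's constant $\gamma$. A refined formula includes level discreteness and has error $O(1/N)$. The identity $\F=2\av{S^2}$ at the dip has a sharp threshold at $q=1/2$, below which a nematic generator is optimal. These results exclude a power law and fix the semiclassical cutoff that was previously fitted. With no adjustable parameter, they reproduce the published dip values at $N=3840$ within $0.1\%$.
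\end{abstract}
\maketitle

\section{Introduction}
An unstable stationary point of a collective Hamiltonian produces a singularity inside the spectrum, known as an excited-state quantum phase transition (ESQPT) \cite{Caprio2008,Cejnar2021}. In a ferromagnetic spin-1 condensate the unstable point is the polar state. Lamacraft described the associated Hamiltonian monodromy \cite{Lamacraft2011}, and the excited-state phases have been classified \cite{Feldmann2021} and measured \cite{MeyerHoppe2023}.

The sensitivity of a pure state to a rotation is given by its quantum Fisher information (QFI), four times the variance of the generator \cite{Braunstein1994}. Feldmann \emph{et al.} reduced the covariance matrix of a zero-magnetization state to a few Fock-space sums and evaluated them in the ground state \cite{Feldmann2018}. Ding, Huang, and Luo recently followed the optimized QFI through the spectrum and found a dip near the ESQPT \cite{Ding2026}. For $N\le3840$ their dip value equals $2\av{S^2}$ at $q=0.6,0.8,1.0,1.2$, but the two differ at $q=0.4$, $N=240$. A classical orbit average, which extrapolates to $1/\ln N$, fits their data within $2.8\%$ with one fitted cutoff per field. A small power law fits comparably, and using the actual level energies in place of the cutoff leaves errors of $17$--$30\%$.

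General semiclassical theory favors the logarithm. Eigenfunctions concentrate on an unstable equilibrium at a logarithmic rate \cite{CdV1994}. Ribeiro and Paul found that matrix elements of spin observables vanishing at such a point are $O(1/\ln N)$ \cite{Ribeiro2009}. Quantization rules with a gamma-function phase are known for the champagne bottle \cite{Child1998}, general focus-focus points \cite{VuNgoc2000}, and the Jaynes--Cummings model \cite{Babelon2009}. These works do not give the constants of the QFI dip, the level that minimizes the QFI, or the optimal generator.

We address two questions: which generator is optimal in a given eigenstate, and what law governs the dip? We obtain (i) an exact finite-$N$ formula for the QFI of every eigenstate; (ii) the QFI profile near the critical energy, with explicit constants and proved error orders; and (iii) the position and value of the dip, together with a threshold at $q=1/2$ for the optimal generator. The results hold in every fixed magnetization sector. The proofs use the hypervirial method \cite{Hirschfelder1960}, the rotor mapping of Barnett, Sau, and Das Sarma \cite{Barnett2010,Barnett2011}, and comparison equations \cite{Olver1974}.

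\section{Model and ESQPT}
We use the single-mode Hamiltonian \cite{Law1998} in the units of Ref.~\cite{Ding2026},
\begin{equation}
 H=-\frac{S^2}{2N}-qn_0,\qquad q>0 .
\end{equation}
The magnetization $M=n_+-n_-$ is conserved, and by symmetry we take $M\ge0$. For $0<q<2$ the ESQPT lies at $\epsilon=E/N=-q$ \cite{Feldmann2021}. We set
\begin{equation}
 X=N+1-n_0,\qquad \nu=N+\tfrac32,\qquad \mu=qN .
\end{equation}
Within a sector, $S^2=M^2+D+V$, where
\begin{equation}
 D=2X(\nu-X)-1,\quad V=2a_0^{\dagger2}a_+a_-+\mathrm{H.c.}
\end{equation}
The eigenvalue equation becomes
\begin{gather}
 (D+V-2\mu X)|E\rangle=\Lambda|E\rangle,\label{eq:eig}\\
 \Lambda=2N(E_*-E),\quad E_*=-q(N+1)-\frac{M^2}{2N}.
\end{gather}
In the Fock basis this is a real tridiagonal problem with positive couplings. Its levels are therefore simple and its eigenvectors real.

\section{Eigenstate fluctuations at finite size}
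With $a_s=(a_++a_-)/\sqrt2$, the spin and nematic generators are $S_x=a_0^\dagger a_s+\mathrm{H.c.}$ and $Q_{yz}=ia_0^\dagger a_s+\mathrm{H.c.}$ They satisfy
\begin{equation}
 \cos\beta\,S_x+\sin\beta\,Q_{yz}=e^{i\beta n_0}S_xe^{-i\beta n_0}.
\end{equation}
This operator has zero mean in a sector, and the sector block of $S_x^2$ is $(D+V)/2$. Its QFI in a real state is thus $2\av D+2\av V\cos2\beta$. Maximizing over $\beta$ gives
\begin{gather}
 \F=\max(F_S,F_Q),\\
 F_S=2\av{D+V}=2(\av{S^2}-M^2),\\
 F_Q=2\av{D-V},
\end{gather}
as found for $M=0$ in Ref.~\cite{Feldmann2018}. The spin branch $F_S$ belongs to $S_x$ and the nematic branch $F_Q$ to $Q_{yz}$.

\subsection{An exact sum rule}
Both branches are fixed by the energy and by $\Xb=\av X=N+1+dE/dq$.

\begin{theorem}\label{th:exact}
For all $N\ge1$, $M$, and $q>0$, every eigenstate obeys
\begin{align}
 12\mu\av{X^2}={}&[4\mu(2\nu-\mu)-4\Lambda+3]\Xb\nonumber\\
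 &+2(\nu-\mu)\Lambda-2(\nu+\mu)\nonumber\\
 &+4M^2(\nu-\Xb).\label{eq:sum}
\end{align}
Its two QFI branches are
\begin{equation}
 F_S=2\Lambda+4\mu\Xb,\qquad F_Q=F_S-\frac{2\Delta}{3\mu},
 \label{eq:branches}
\end{equation}
where
\begin{align}
 \Delta={}&(2\mu-\nu)(4\mu\Xb+2)+3\Xb\nonumber\\
 &+2\Lambda(\nu+2\mu-2\Xb)+4M^2(\nu-\Xb).\label{eq:Delta}
\end{align}
\end{theorem}
Appendix~\ref{app:sum} contains the proof. The QFI along a level can thus be read from the level's energy and slope.

\subsection{The spin and nematic branches}
The spin generator is optimal exactly when $\Delta\ge0$. Since $0<\Xb<\nu$, every term in Eq.~(\ref{eq:Delta}) is nonnegative if $2\mu\ge\nu$ and $\Lambda\ge0$. Hence, at every size,
\begin{equation}
 \F=2(\av{S^2}-M^2)\quad\text{if }q\ge\frac12+\frac3{4N},\ E\le E_* .
\end{equation}
For these fields the identity observed in Ref.~\cite{Ding2026} holds for all levels up to $E_*$. Theorem~\ref{th:dip} shows that the constant $1/2$ cannot be lowered.

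\section{Asymptotic description of the dip}
From now on $0<q<2$ is fixed and $N\to\infty$. We define
\begin{gather}
 \omega=\sqrt{q(2-q)},\qquad \alpha=\arcsin\sqrt{q/2},\\
 \lambda=\frac{E_*-E}{2\omega},\qquad a=\frac{M+1}2,\\
 L=\ln[2N\omega(2-q)],\\
 T(\lambda)=L-\re\psi(a+i\lambda),\qquad T_0=T(0),\\
 A=4(2-q)\max\{q,(2-q)/3\},
\end{gather}
where $\psi$ is the digamma function. The phase $\varphi_N\in[-\pi/2,\pi/2)$ is defined modulo $\pi$ by
\begin{equation}
 \varphi_N\equiv N\Big(\frac\pi2-\alpha-\frac\omega2\Big)-\frac{3\alpha}2+\frac{\pi(1-M)}4 .
 \label{eq:phase}
\end{equation}

\subsection{The critical profile}
\begin{theorem}\label{th:profile}
(a) Fix $M$ and $K>0$. For $|\lambda|\le K$, the levels correspond one to one, with error $O(1/N)$ in $\lambda$, to the roots of
\begin{equation}
 \lambda L-\arg\Gamma(a+i\lambda)=\varphi_N+j\pi,\qquad j\in\mathbb Z .
 \label{eq:quant}
\end{equation}
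Here $\arg\Gamma$ is continuous and vanishes at $\lambda=0$. In these levels,
\begin{align}
 \Xb&=(2-q)N/T(\lambda)+O(1),\label{eq:X}\\
 F_S&=4q(2-q)N^2/T(\lambda)+O(N),\label{eq:FS}\\
 F_Q&=\tfrac43(2-q)^2N^2/T(\lambda)+O(N).\label{eq:FQ}
\end{align}
(b) There is an $r_0>0$, depending only on $q$, such that
\begin{equation}
 \frac{\F}{N^2}=\frac{A}{\ln(N/|a+i\lambda|)+O(1)}
 \label{eq:uniform}
\end{equation}
uniformly over all sectors and levels with $|a+i\lambda|\le r_0N$.
\end{theorem}
The proof occupies Appendices~\ref{app:rotor}--\ref{app:uniform}. Equation~(\ref{eq:quant}) has the known focus-focus form \cite{Child1998,VuNgoc2000}. We derive it here because the dip depends on its constants.

\subsection{Position and value of the minimum}
Fix $0<\eta<q$. We call the minimizer of $\F$ over \emph{all} levels with $\epsilon\le-\eta$ the dip state, and write $\fd$ for its $\F/N^2$. The restriction excludes only the top of the spectrum. Let $\lambda_N$ be the $j=0$ root of Eq.~(\ref{eq:quant}) in $[-1,1]$.

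\begin{theorem}\label{th:dip}
Fix $M$ and let $N$ be sufficiently large.

(a) The dip state is adjacent to $E_*$. It is the level
\begin{equation}
 E_{\rm dip}=E_*-2\omega\lambda_N+O(1/N),
 \label{eq:position}
\end{equation}
except possibly when $\pi/2-|\varphi_N|=O(N^{-1}\ln^4N)$. In that case it may be the neighbor on the other side of $E_*$.

(b) In all cases,
\begin{align}
 \fd&=\frac{A}{T(\lambda_N)}+O(1/N),\label{eq:dip}\\
 \frac A{\fd}&=T_0-\zeta(3,a)\frac{\varphi_N^2}{T_0^2}+O(T_0^{-4}),\label{eq:expansion}
\end{align}
where $\zeta(3,a)=\sum_{n\ge0}(n+a)^{-3}$.

(c) For $q>1/2$, the dip state has $\F=F_S$ exactly. For $q<1/2$ it has $\F=F_Q$, and
\begin{equation}
 \frac{\F}{F_S}=\frac{2-q}{3q}+O\Big(\frac{\ln N}N\Big).
 \label{eq:ratio}
\end{equation}
For $q=1/2$, the sizes with $\F=F_S$ have natural density $\frac12-\frac{3\sqrt3}{16\pi}\approx0.397$, also among even $N$.
\end{theorem}
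Appendix~\ref{app:minimum} gives the proof. By part (a), for $q>0.06$ and large $N$ our dip state is also the minimizer in the window $|\epsilon+q|<0.06$ of Ref.~\cite{Ding2026}.

At $M=0$ we have $F_S=2\av{S^2}$, $\zeta(3,\frac12)=7\zeta(3)$, and
\begin{equation}
 T_0=\ln\big[8e^\gamma Nq^{1/2}(2-q)^{3/2}\big].
\end{equation}
Thus $\fd\ln N\to A$, which excludes a power law. The exponent measured over one size doubling is $1/T_0+O(T_0^{-2})$. At $q=1$ and $N=1920$, $1/T_0=0.098$, within the range $0.092$--$0.100$ reported for the last doubling in Ref.~\cite{Ding2026}. The displacement of the dip also has a limit, $N(\epsilon_{\rm dip}+q)\to-q$, with corrections of order $1/\ln N$.

\subsection{The effective cutoff and published data}
The orbit average of Ref.~\cite{Ding2026} at $\epsilon=-q+\delta$ is $F_{\rm cl}=4I_1/I_0$, with
\begin{align}
 I_0&=\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{d+b\sin^2\vartheta}},\\
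 I_1&=\int_0^{\pi/2}\frac{qb\sin^2\vartheta+O(\delta)}{\sqrt{d+b\sin^2\vartheta}}\,d\vartheta .
\end{align}
Here $b=(2-q)/2+O(\delta)$ and $d=2|\delta|/\omega^2+O(\delta^2)$. Up to $O(\delta\ln|\delta|)$, these integrals equal $\ln(16b/d)/(2\sqrt b)$ and $q\sqrt b$. Therefore
\begin{equation}
 F_{\rm cl}(q,\delta)=\frac{4q(2-q)}{\ln[4q(2-q)^2/|\delta|]}+O(\delta).
\end{equation}
For $M=0$ and $q>1/2$, comparison with Eq.~(\ref{eq:dip}) shows that $F_{\rm cl}(q,\pm\kappa/N)=\fd+O(1/N)$ when
\begin{equation}
 \kappa=2\omega e^{\re\psi(1/2+i\lambda_N)}\ \longrightarrow\ \tfrac12e^{-\gamma}\sqrt{q(2-q)} .
\end{equation}
The limit is $0.281$ at $q=1$. Finite sizes lie above it because $\re\psi$ is smallest at $\lambda=0$, in line with the fitted values $0.317$ and $0.339$ \cite{Ding2026}. Inserting the actual offset $\delta\simeq-q/N$ instead lowers the denominator by $\ln(2qe^\gamma/\omega)$, which is $1.27$ at $q=1$. This explains the reported overestimates.

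Table~\ref{tab:compare} compares our formulas with the published values. All five offsets agree to the printed digits. The dip values agree within $1.3\%$ at $N=240$ and $0.1\%$ at $N=3840$. At $q=0.4$, Eq.~(\ref{eq:ratio}) gives $4/3$, against the published $0.4125/0.3080=1.339$.

\begin{table*}
\caption{Dip values and offsets $\delta=\epsilon_{\rm dip}+q$ at $M=0$. Predictions are hand evaluations of the closed formulas, with no fitted parameter. Reference values are quoted from Ref.~\cite{Ding2026}; no diagonalization was performed for the present work.}
\label{tab:compare}
\begin{ruledtabular}\begin{tabular}{rrrrrrrr}
$N$&$q$&$\varphi_N$&$T(\lambda_N)$&$\fd$, Eq.~(\ref{eq:dip})&$\fd$, reference&$\delta$, Eq.~(\ref{eq:position})&$\delta$, reference\\ \hline
240&0.4&$0.160$&8.381&0.4073&0.4125&$-0.00179$&$-0.00179$\\
240&0.6&$-0.994$&8.274&0.4061&0.4069&$-0.00159$&$-0.00159$\\
240&0.8&$0.594$&8.257&0.4651&0.4711&$-0.00392$&$-0.00392$\\
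240&1.0&$-1.012$&8.013&0.4992&0.5013&$-0.00312$&$-0.00312$\\
240&1.2&$-0.911$&7.786&0.4932&0.4964&$-0.00405$&$-0.00405$\\
3840&0.6&$1.071$&11.084&0.3031&0.3034&&\\
3840&0.8&$0.556$&11.051&0.3475&0.3478&&\\
3840&1.0&$-0.880$&10.856&0.3684&0.3686&&\\
3840&1.2&$-0.129$&10.665&0.3601&0.3603&&
\end{tabular}\end{ruledtabular}
\end{table*}

\section{Discussion}
The critical eigenstates have a side-mode population of order $N/\ln N$. The sum rule converts this population into a spin and a nematic QFI, whose ratio tends to $3q/(2-q)$. The dip therefore occurs on both sides of $q=1/2$, but it equals twice the total-spin fluctuation for all large $N$ only above that field.

Other collective generators do not remove the dip. At $M=0$, the remaining nonzero eigenvalues of the SU(3) covariance matrix are proportional to $\av{X^2}-\Xb^2$ and $\av{X^2}-1$ \cite{Feldmann2018}. Equation~(\ref{eq:sum}) determines both. It gives $\av{X^2}=(2-q)N\Xb/3+O(N)$ at the dip, so the whole matrix is $O(N^2/\ln N)$ there.

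Magnetization makes the dip shallower. A fixed $M$ lowers $T_0$ through $\psi(a)$. For $M\sim N^\sigma$ with $0<\sigma<1$, Eq.~(\ref{eq:uniform}) replaces $\ln N$ by $(1-\sigma)\ln N$ in levels with $|\lambda|\lesssim M$.

Theorem~\ref{th:exact} holds at every size. The other two theorems are asymptotic at fixed $q$, and we have not evaluated the constants in their error terms. The slow sweeps and the spectral-edge squeezing studied in Ref.~\cite{Ding2026} are not treated here.

\appendix
\section{Matrix elements and the sum rule}\label{app:sum}
Label the Fock states by $k=n_-=0,\dots,k_{\max}$, with $k_{\max}=\lfloor(N-M)/2\rfloor$, so that $X=2k+M+1$. The couplings $b_k=V_{k,k+1}$ obey
\begin{equation}
 b_k^2=n_0(n_0-1)[(X+1)^2-M^2],
\end{equation}
with $n_0$ and $X$ evaluated at $k$. This expression vanishes at $k=-1$ and $k=k_{\max}$, so no boundary terms arise below. With $W=D-2\mu X$, Eq.~(\ref{eq:eig}) reads
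\begin{equation}
 b_kc_{k+1}+b_{k-1}c_{k-1}=(\Lambda-W_k)c_k .\label{eq:rec}
\end{equation}
Multiplying by $b_kc_{k+1}-b_{k-1}c_{k-1}$ and summing gives
\begin{equation}
 \sum_k(b_{k-1}^2-b_k^2)c_k^2=\sum_k(W_{k+1}-W_k)b_kc_kc_{k+1}.
\end{equation}
Now $W_{k+1}-W_k=f_k+f_{k+1}$ for $f=2(\nu-\mu)-4X$. By Eq.~(\ref{eq:rec}), the right side equals $\av{f(\Lambda-W)}$. Hence
\begin{equation}
 \av{f(\Lambda-W)+b_k^2-b_{k-1}^2}=0 .
\end{equation}
The two polynomials are
\begin{align}
 f(\Lambda-W)={}&-8X^3+12(\nu-\mu)X^2\nonumber\\
 &-4[(\nu-\mu)^2+\Lambda+1]X\nonumber\\
 &+2(\nu-\mu)(\Lambda+1),\\
 b_k^2-b_{k-1}^2={}&8X^3-12\nu X^2+(4\nu^2+3)X\nonumber\\
 &+4(M^2-1)(\nu-X).
\end{align}
The cubic terms cancel, leaving Eq.~(\ref{eq:sum}).

Averaging Eq.~(\ref{eq:eig}) gives $F_S=2\Lambda+4\mu\Xb$ and
\begin{equation}
 \av V=\Lambda+1-2(\nu-\mu)\Xb+2\av{X^2}.
\end{equation}
Substitution of Eq.~(\ref{eq:sum}) yields $6\mu\av V=\Delta$. Since $F_S-F_Q=4\av V$, Theorem~\ref{th:exact} follows.

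\section{Rotor representation}\label{app:rotor}
We rederive the mapping of Refs.~\cite{Barnett2010,Barnett2011} in the form needed. An $N$-boson state is a homogeneous polynomial of degree $N$ in three Cartesian mode variables. On the unit sphere it becomes $\Psi(\theta)e^{iM\phi}$. With $u=\cos\theta$ and $s=\sin^2\theta$, the operators act as
\begin{equation}
 S^2=-\nabla^2,\qquad n_0=Nu^2+u(1-u^2)\partial_u .
\end{equation}
Substituting $\Psi=e^{\mu u^2/2}g$ in the eigenvalue equation gives
\begin{gather}
 g''+\cot\theta\,g'+[\Lambda-M^2\cot^2\theta+\nu^2sv^2]g=0,\label{eq:rotor}\\
 v^2=\omega_p^2+p^2s=2p-p^2u^2,
\end{gather}
where $p=\mu/\nu=q+O(1/N)$ and $\omega_p^2=p(2-p)$. The solution is regular at $\theta=0$. At $\theta=\pi/2$ it obeys $g'=0$ for even $N-M$ and $g=0$ for odd $N-M$. This is a Sturm--Liouville problem on $(0,\pi/2)$ with weight $\sin\theta$.

Each physical $\Psi$ is $\sin^M\theta$, times $1$ or $u$, times a polynomial in $u^2$ of degree at most $k_{\max}$. It has at most $k_{\max}$ interior zeros. By Sturm's oscillation theorem, the $k_{\max}+1$ physical values of $\Lambda$ are exactly the lowest $k_{\max}+1$ rotor eigenvalues.

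For fixed $M$, take equal amplitudes on $\lfloor\sqrt N\rfloor$ consecutive Fock states with $X\simeq xN$ and $0<x<1-q/2$. The mean of $D+V-2\mu X$ is then $N^2x(4-4x-2q)+o(N^2)$, which is positive and of order $N^2$. The largest physical $\Lambda$ is at least this mean. Since $\Lambda=4N\omega\lambda$, every rotor eigenvalue with bounded $\lambda$ is physical for large $N$.

Finally, apply the Hellmann--Feynman theorem in $\mu$ at fixed $\nu$. Equation~(\ref{eq:eig}) gives $d\Lambda/d\mu=-2\Xb$. In Eq.~(\ref{eq:rotor}), $\nu^2sv^2=\mu(2\nu-\mu)s+\mu^2s^2$. Equating the two derivatives gives the exact relation
\begin{equation}
 \Xb=\nu\,\frac{\int_0^{\pi/2}B_1g^2\sin\theta\,d\theta}{\int_0^{\pi/2}g^2\sin\theta\,d\theta},\quad B_1=s(1-pu^2).
 \label{eq:HF}
\end{equation}
Because $d(uv)/du=2p(1-pu^2)/v$, we also have
\begin{equation}
 \int_0^{\pi/2}\frac{B_1\,d\theta}{v\sin\theta}=\frac{\omega_p}{2p}.
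 \label{eq:B1}
\end{equation}

\section{Levels near the critical energy}\label{app:near}
This appendix proves Theorem~\ref{th:profile}(a). Constants depend on $q$, $M$, and $K$, and we write $h=N^{-1}\ln N$.

\emph{Change of variable.} Define
\begin{gather}
 \xi=\int_0^\theta v\sin\theta\,d\theta,\qquad
 \chi=\int_0^\theta\Big(\frac{2\omega_p}{\xi'}-\frac{\xi'}\xi\Big)d\theta,\\
 z=2\nu\xi+2\lambda\chi .
\end{gather}
Both $\xi$ and $\chi$ are even and analytic on $[-\pi/2,\pi/2]$, with $\xi=\omega_p\theta^2/2+O(\theta^4)$ and $\chi=O(\theta^2)$. For large $N$, the even functions $z/(\nu\theta^2)$ and $z'/(\nu\theta)$ are thus bounded away from zero and have bounded derivatives.

The endpoint values are
\begin{gather}
 \xi(\pi/2)=J(p)=\frac{\omega_p}2+\arcsin\sqrt{p/2},\\
 \chi(\pi/2)=\ln[\omega_p(2-p)/J(p)].
\end{gather}
The second follows from
\begin{equation}
 \int_\theta^{\pi/2}\frac{2\omega_p}{\xi'}\,d\theta=2\operatorname{artanh}\frac{\omega_pu}v
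 =\ln\frac{2(2-p)}{\theta^2}+o(1)
\end{equation}
as $\theta\to0$. We put $Z=z(\pi/2)$, which is of order $N$.

The function $y=(\sin\theta)^{1/2}g$ solves $y''+Uy=0$, with
\begin{equation}
 U=\nu^2\xi'^2+\Lambda+\frac{1/4-M^2}{\theta^2}+O(1).
\end{equation}
The definition of $\chi$ gives
\begin{equation}
 z'^2\Big(\frac14+\frac\lambda z\Big)=\nu^2\xi'^2+4\nu\omega_p\lambda+O(1),
\end{equation}
and $4\nu\omega_p\lambda=\Lambda+O(1)$. Moreover $z'^2/(4z^2)=\theta^{-2}+O(1)$, and the Schwarzian derivative is $\{z,\theta\}=-3/(2\theta^2)+O(1)$. Therefore
\begin{equation}
 U=z'^2\Big(\frac14+\frac\lambda z+\frac{1-M^2}{4z^2}\Big)+\frac12\{z,\theta\}+O(1).
\end{equation}
Since $z/z'^2=O(1/N)$, the Liouville substitution $g=[z/(z'\sin\theta)]^{1/2}G(z)$ yields
\begin{equation}
 (zG_z)_z+\Big(\frac z4+\lambda-\frac{M^2}{4z}+\rho(z)\Big)G=0,\label{eq:G}
\end{equation}
with $\rho=O(1/N)$ uniformly on $(0,Z]$.

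\emph{Comparison solution.} For $\rho=0$, the regular solution $G_0$ is a multiple of $z^{M/2}e^{-iz/2}{}_1F_1(a+i\lambda;2a;iz)$. By Kummer's large-argument expansion \cite[Eq.~13.7.2]{DLMF}, it can be normalized so that
\begin{gather}
 G_0=z^{-1/2}[\cos\Theta+O(1/z)],\label{eq:Kummer}\\
 \Theta=\frac z2+\lambda\ln z-\arg\Gamma(a+i\lambda)-\frac{\pi a}2 .
\end{gather}
This expansion is uniform for bounded $\lambda$ and can be differentiated in $z$ and $\lambda$. The $\lambda$ derivative adds a factor $\ln z$ to the error.

A second solution $G_1$ has $\sin\Theta$ in place of $\cos\Theta$. Near zero it is $O(z^{-M/2})$, or $O(|\ln z|)$ for $M=0$. The Wronskian is $1/(2z)$, so
\begin{align}
 G(z)&=G_0(z)-\int_0^z\mathcal K(z,w)\rho(w)G(w)\,dw,\\
 \mathcal K(z,w)&=2[G_0(w)G_1(z)-G_1(w)G_0(z)].
\end{align}
Let $e(z)=\min(z^{M/2},z^{-1/2})$. For $w\le z$, the quantity $|\mathcal K(z,w)|e(w)/e(z)$ is $O(1+|\ln w|)$ if $w\le1$ and $O(1/w)$ otherwise. The integral of this bound against $|\rho|$ on $(0,Z]$ is $O(h)$. Gr\"onwall's inequality gives
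\begin{equation}
 G=G_0+O\big(h\,e(z)\big).\label{eq:Gerr}
\end{equation}
Differentiating the integral equation gives the same bound for $G_z-G_{0,z}$ on $z\ge1$.

\emph{Quantization.} Define a continuous angle $\vartheta(\lambda)$ by $\tan\vartheta=-g'/(\nu\sqrt{2p}\,g)$ at $\theta=\pi/2$. It increases strictly with $\lambda$ by Sturm comparison, and the levels are the points where $\vartheta\equiv(N-M)\pi/2$ modulo $\pi$. Since $z'(\pi/2)=2\nu\sqrt{2p}+O(1)$, Eqs.~(\ref{eq:Kummer}) and (\ref{eq:Gerr}) give $\vartheta\equiv\Theta(Z)+O(h)$.

Using $J'(q)=\omega/(2q)$, we find
\begin{align}
 \nu J(p)&=N\Big(\alpha+\frac\omega2\Big)+\frac{3\alpha}2+O(1/N),\\
 \chi(\pi/2)+\ln Z&=L+O(1/N).\label{eq:Lconst}
\end{align}
The level condition is therefore Eq.~(\ref{eq:quant}) with error $O(h)$. Its left side has slope $T(\lambda)\sim\ln N$, so the error in $\lambda$ is $O(1/N)$. Continuity and monotonicity of $\vartheta$ give exactly one level per root.

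\emph{Averages.} With $m=2\omega_p\xi/\xi'^2$, the measure is
\begin{equation}
 g^2\sin\theta\,d\theta=\frac{1+O(1/N)}{4\nu\omega_p}\,mG^2\,dz .
\end{equation}
Let $B(\theta)$ be even and analytic with $B(0)=0$. Then $B=O(z/N)$ and $dB/dz=O(1/N)$, and
\begin{equation}
 \int_0^ZBG^2\,dz=\frac12\int_0^{\pi/2}B\,\frac{\xi'}\xi\,d\theta+O(h).
 \label{eq:avg}
\end{equation}
To see this, replace $G^2$ by $(1+\cos2\Theta)/(2z)$. Equations~(\ref{eq:Kummer}) and (\ref{eq:Gerr}) bound the resulting error by $O(h)$. The oscillating term is $O(h)$ after one integration by parts, because $B/z=O(1/N)$ and $(B/z)_z=O(1/(Nz))$. Finally, $dz/z=[1+O(1/N)]\,\xi'd\theta/\xi$.

Differentiating the unperturbed Eq.~(\ref{eq:G}) in $\lambda$ gives
\begin{align}
 \int_0^ZG_0^2\,dz&=Z\,[G_{0,z}\,\partial_\lambda G_0-G_0\,\partial_\lambda G_{0,z}]_{z=Z}\nonumber\\
 &=\tfrac12[\ln Z-\re\psi(a+i\lambda)]+O(h).
\end{align}
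Replacing $G_0$ by $G$ changes this by $O(h\ln N)$. Equation~(\ref{eq:avg}) with $B=m-1$ adds $\chi(\pi/2)/2$. With $B=mB_1$ it reduces to Eq.~(\ref{eq:B1}). Using Eq.~(\ref{eq:Lconst}), we obtain
\begin{align}
 \int_0^ZmG^2\,dz&=\tfrac12T(\lambda)[1+O(h)],\\
 \int_0^ZmB_1G^2\,dz&=\tfrac12(2-p)+O(h).
\end{align}
Equation~(\ref{eq:HF}) now gives Eq.~(\ref{eq:X}). Since $\Lambda=O(N)$, Theorem~\ref{th:exact} gives
\begin{align}
 F_S&=4qN\Xb+O(N),\label{eq:FSX}\\
 F_Q&=\tfrac43(2-q)N\Xb+O(N),\label{eq:FQX}
\end{align}
which proves Eqs.~(\ref{eq:FS}) and (\ref{eq:FQ}).

\section{Uniform bounds across the window}\label{app:uniform}
This appendix proves Theorem~\ref{th:profile}(b), with constants depending only on $q$. The case $M=0$, $|\lambda|\le1$ follows from part (a). Otherwise $r=|a+i\lambda|/N$ is comparable to $(|\lambda|+M)/N$, and $Nr\ge1$. We put $\ell=\ln(1/r)$.

Use $t=\ln\tan(\theta/2)\le0$, with dots denoting $t$ derivatives. Then $s=\operatorname{sech}^2t$, $\dot s=2su$, and $\sin\theta\,d\theta=s\,dt$. Equation~(\ref{eq:rotor}) becomes
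\begin{equation}
 \ddot g+Rg=0,\qquad R=\nu^2s^2v^2+\Lambda's-M^2,
\end{equation}
where $\Lambda'=\Lambda+M^2=O(N^2r)$. Split the range at the point $t_1$ where $s=C_1r$. Here $C_1$ is a large constant, and $r_0$ is small enough that $C_1r_0\le1/4$.

\emph{Outer region.} For $t\ge t_1$, the function $P=\sqrt R$ equals $\nu sv[1+O(r/s)]$, and $\dot P,\ddot P=O(P)$. The amplitude $I=Pg^2+\dot g^2/P$ satisfies $|g\dot g|\le I/2$ and
\begin{equation}
 \frac d{dt}\Big(I+\frac{\dot P}{P^2}\,g\dot g\Big)=g\dot g\,\frac d{dt}\frac{\dot P}{P^2}=O(I/P).
\end{equation}
For large $C_1$ the factor $\dot P/P^2$ is small, and $\int_t^0dt/P=O(1/(Ns))$. Integration thus gives $I=I_*[1+O(r/s)]$ for a constant $I_*>0$.

We insert the identity
\begin{equation}
 g^2=\frac I{2P}-\frac1{2P^2}\frac{d(g\dot g)}{dt}
\end{equation}
into the two integrals of Eq.~(\ref{eq:HF}) and integrate its last term by parts. With $v=\omega_p+O(s)$ and Eq.~(\ref{eq:B1}), this gives
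\begin{align}
 \int_{t_1}^0sg^2\,dt&=\frac{I_*}{2\nu}\Big[\frac\ell{2\omega_p}+O(1)\Big],\label{eq:out0}\\
 \int_{t_1}^0B_1sg^2\,dt&=\frac{I_*}{2\nu}\Big[\frac{\omega_p}{2p}+O(r\ell)\Big].\label{eq:out1}
\end{align}

\emph{Inner region.} With all integrals over $t\le t_1$, define
\begin{equation}
 Y_0=\!\int\! sg^2dt,\quad Y_1=\nu^2\!\!\int\! s^2v^2g^2dt,\quad Y_2=\!\int\! M^2g^2dt .
\end{equation}
Regularity at the pole removes the boundary terms at $t=-\infty$, so
\begin{align}
 \int\dot Rg^2\,dt&=(PI)(t_1)=O(NrI_*),\label{eq:vir1}\\
 Y_1+\Lambda'Y_0-Y_2&=\int\dot g^2dt-(g\dot g)(t_1)\ge-\tfrac12I(t_1).\label{eq:vir2}
\end{align}
In this region $3/4\le u\le1$, and hence $\dot R\ge3\nu^2s^2v^2+2u\Lambda's$.

If $\Lambda'\ge0$, Eq.~(\ref{eq:vir1}) bounds $Y_1$ and $\Lambda'Y_0$ by $O(NrI_*)$. Equation~(\ref{eq:vir2}) then bounds $Y_2$ in the same way. If $\Lambda'<0$, the two equations give
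\begin{align}
 3Y_1&\le2|\Lambda'|Y_0+O(NrI_*),\\
 |\Lambda'|Y_0+Y_2&\le Y_1+O(I_*).
\end{align}
Again $Y_1$, $Y_2$, and $|\Lambda'|Y_0$ are all $O(NrI_*)$.

The Cauchy--Schwarz inequality gives $\nu MY_0=O(\sqrt{Y_1Y_2})$. Also $|\Lambda'|+\nu M\ge|\Lambda|+\nu M/2$, which is at least a constant times $N^2r$. We conclude that $Y_0=O(I_*/N)$.

Since $B_1=O(r)$ in the inner region, its contributions fit within the errors of Eqs.~(\ref{eq:out0}) and (\ref{eq:out1}). Therefore $\Xb=(2-q)N/[\ell+O(1)]$. By Theorem~\ref{th:exact}, Eqs.~(\ref{eq:FSX}) and (\ref{eq:FQX}) now hold with errors $O(N^2r)$. These can be absorbed into the denominator because $r\ell^2$ is small. Equation~(\ref{eq:uniform}) follows.

\section{Location of the minimum}\label{app:minimum}
We now prove Theorem~\ref{th:dip}. The level $j=0$ has $\F/N^2=A/[\ln N+O(1)]$, so $\fd\to0$.

\emph{Distant levels.} Consider any sequence of levels with $\F=o(N^2)$. Then $\av{S^2}$ and $\av D$ are $o(N^2)$. Since $\av{(S^2)^2}\le N(N+1)\av{S^2}$, the eigenvalue equation gives
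\begin{equation}
 \av{(qn_0+E)^2}=\frac{\av{(S^2)^2}}{4N^2}=o(N^2).
\end{equation}
Along a subsequence on which $\epsilon$ converges, $n_0/N$ thus converges in mean square to $\rho_0=-\lim\epsilon/q$. Then $\av D/N^2\to2\rho_0(1-\rho_0)$, which forces $\rho_0=0$ or $1$. The condition $\epsilon\le-\eta$ excludes $\rho_0=0$. Hence $\epsilon_{\rm dip}\to-q$, and the dip state lies in the range of Theorem~\ref{th:profile}(b).

\emph{Intermediate levels.} For $|\lambda|>K$, the denominator in Eq.~(\ref{eq:uniform}) is at most $\ln N-\ln K+O(1)$. If the constant $K$ is large enough, these levels have larger $\F$ than the level $j=0$. The dip state therefore has $|\lambda|\le K$.

\emph{Nearby levels.} Here $\F/N^2=A/T(\lambda)+O(1/N)$, and
\begin{equation}
 T_0-T(\lambda)=\sum_{n\ge0}\frac{\lambda^2}{(n+a)[(n+a)^2+\lambda^2]}.\label{eq:series}
\end{equation}
The derivative of this sum with respect to $\lambda^2$ is bounded below by a positive constant for $|\lambda|\le K$. A level can thus beat $j=0$ only if $\lambda^2\le\lambda_N^2+O(N^{-1}\ln^2N)$.

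The left side of Eq.~(\ref{eq:quant}) is odd in $\lambda$ and has slope of order $\ln N$. The last inequality then requires
\begin{equation}
 (\varphi_N+j\pi)^2\le\varphi_N^2+O(N^{-1}\ln^4N),
\end{equation}
which proves part (a). Every level has $|\lambda|\ge|\lambda_N|-O(1/N)$, so Eq.~(\ref{eq:dip}) holds in the exceptional case too. Inserting $\lambda_N=\varphi_N/T_0+O(T_0^{-4})$ into Eq.~(\ref{eq:series}) gives Eq.~(\ref{eq:expansion}).

\emph{Optimal generator.} For $q\ne1/2$, part (c) follows by comparing Eqs.~(\ref{eq:FS}) and (\ref{eq:FQ}). At $q=1/2$ we have $2\mu-\nu=-3/2$ and $\omega=\sqrt3/2$. For the level $j=0$, Eqs.~(\ref{eq:Delta}) and (\ref{eq:X}) give
\begin{equation}
 \Delta=\frac{N^2}{T_0}\Big[8\sqrt3\,\varphi_N-\frac92+O(1/T_0)\Big].
\end{equation}
Thus $\Delta\ge0$ precisely when $\varphi_N\ge3\sqrt3/16+O(1/T_0)$. By Eq.~(\ref{eq:phase}), $\varphi_N$ advances by $\pi/3-\sqrt3/4$ per atom, an irrational multiple of $\pi$. Weyl's theorem shows that it is equidistributed modulo $\pi$, also along even $N$. The exceptional sizes of part (a) have density zero, and the stated density follows.

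\end{document}
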